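\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\we}{\wedge}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
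\newcommand{\ev}{\operatorname{ev}}

\title[]{Feigin-Odesskii brackets, Heisenberg symmetry, and modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify quadratic Poisson brackets in a prime number $p\ge 5$ of variables that are invariant under the Heisenberg group: each of them is either toric or a Feigin-Odesskii bracket $q_{p,k}(C)$ of an elliptic curve $C$. The scheme defined by the Jacobi identity turns out to be a reduced union of $p+1$ linear spaces and $(p-1)/2$ copies of the modular curve $X(p)$. We deduce that every small Heisenberg invariant graded deformation of the polynomial algebra in $p$ variables is a skew polynomial algebra or an elliptic algebra $Q_{p,k}(C,\eta)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\C^n$, with coordinates $x_i$, $i\in\Z/n$, and let $H\sub \operatorname{GL}(V)$ be the Heisenberg group, generated by
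$$x_i\mapsto x_{i+1} \ \text{ and } \ x_i\mapsto \zeta^ix_i, \ \text{ where } \zeta=\exp(2\pi\sqrt{-1}/n).$$
Given an elliptic curve $C=\C/(\Z+\Z\tau)$ and $k$ prime to $n$, Feigin and Odesskii \cite{FO89} defined a family of quadratic algebras $Q_{n,k}(C,\eta)$ deforming $S(V^*)$. Its semiclassical limit is a quadratic Poisson bracket $q_{n,k}(C)$. We write $q_{n,k}(\tau)$ for this bracket in the standard coordinates (see Sec.\ \ref{FO-sec}). Both the algebras and the brackets are $H$-invariant.

The brackets $q_{n,k}(C)$ can also be obtained from extensions of bundles on $C$ (see \cite{FO95}, \cite{P98}). For $k=1$, Polishchuk \cite{P22} recovered them from syzygies related to the secant varieties of $C\sub\P^{n-1}$. Each of these constructions takes the curve as its input. One would like to know whether the curve is forced by the symmetry and the Jacobi identity alone. Ortenzi, Rubtsov and Tagne Pelap \cite{ORT} solved the Jacobi equations for $H$-invariant brackets with $n\le 6$ by direct computation. For $n\le 5$ they found only the Feigin-Odesskii brackets and degenerate solutions. We are not aware of a classification for any $n\ge 7$.

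Here we solve this problem for all prime $n$. For $n=3$ the answer is the Hesse pencil, so assume that $n=p\ge 5$ is prime. The image of $H$ in $\operatorname{PGL}(V)$ is a group $G\simeq\F_p^2$. Each of the $p+1$ subgroups $K\sub G$ of order $p$ has an eigenbasis $(y_i)$ in $V^*$. We call an invariant bracket {\it toric} if for some $K$ it has the form $\{y_i,y_j\}=b_{ij}y_iy_j$. Let $W$ be the space of $H$-invariant quadratic bivectors on $V$, and let
$$\PP\sub \P(W)$$
be the subscheme defined by the Jacobi identity. The toric brackets associated with $K$ form a linear subspace $T_K\sub\PP$ of dimension $(p-3)/2$.

\medskip

\noindent
{\bf Theorem A}. {\it Let $p\ge5$ be a prime.

\noindent
(i) Every $H$-invariant quadratic Poisson bracket on $\C^p$ is either toric or proportional to $q_{p,k}(\tau)$, for some $\tau$ in the upper half-plane and some $1\le k\le p-2$.

\noindent
(ii) The map $\tau\mapsto q_{p,k}(\tau)$ extends to an isomorphism of the modular curve $X(p)$ with a curve $M_k\sub\PP$. The curves $M_k$ and $M_{k'}$ coincide if $k'\equiv k^{\pm1} \bmod p$, and are disjoint otherwise.

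\noindent
(iii) The scheme $\PP$ is reduced. Its irreducible components are the $p+1$ pairwise disjoint linear spaces $T_K$ and the $(p-1)/2$ curves $M_k$. The curve $M_k$ meets $\bigcup_KT_K$ exactly at its cusps.}

\medskip

For example, for $p=5$ the scheme $\PP$ is given by four quadrics in $\P^5$ (see \cite[Sec.\ 4]{ORT}), and it consists of six lines and two rational curves. For $p=7$ we get eight planes and three copies of the Klein curve in $\P^{11}$.

There are two related lines of work that do not assume any symmetry. Pym \cite{Pym} characterized $q_{5,1}(C)$ among log symplectic structures on $\P^4$ by the singularities of the degeneracy divisor. Matviichuk \cite{M}, using the deformation theory of \cite{MPS}, obtained the log symplectic brackets $q_{n,k}(C)$ by deforming toric ones, and suggested that all elliptic log symplectic brackets on projective spaces may be of this form. In Theorem A nothing is assumed about the rank or the singularities of the bracket, and the main difficulty is to show that a toric degeneration exists.

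Our second result is the corresponding statement for algebras. For a subspace $R\sub V^*\ot V^*$ let $A(R)$ be the quadratic algebra with relations $R$, so that $A({\bigwedge}^2V^*)=S(V^*)$.

\medskip

\noindent
{\bf Theorem B}. {\it Let $p\ge 5$ be a prime. The point ${\bigwedge}^2V^*$ of the Grassmannian has an analytic neighborhood with the following property. If $R$ is an $H$-invariant subspace in this neighborhood and $\dim A(R)_3=\binom{p+2}{3}$, then $A(R)$ is isomorphic either to a skew polynomial algebra, with relations $y_iy_j=c_{ij}y_jy_i$, or to one of the algebras $Q_{p,k}(C,\eta)$.}

\medskip

The proof of Theorem A has three steps. First, we use foliations to show that an invariant bracket which is not generically symplectic on $\P^{p-1}$ is toric. Next, we show that for a non-toric bracket the periods of the symplectic form make up a lattice in $\C$, and that the bracket moves in a one-parameter family. The discriminant of the lattice then forces this family to reach a toric point. Finally, we compute $\PP$ near the toric points.

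Primality enters mainly through the divisibility statements of Sec.\ \ref{div-sec}. We do not treat composite $n$, where there are additional constructions, such as the direct sum of $a$ copies of $q_{b,k}(C)$ for $n=ab$.

\section{Preliminaries}

We work over $\C$. Throughout, $Y=\P(V)$ and $\dim Y=p-1=2r$. The degree of a sheaf on $Y$, in particular of a foliation $\FF\sub\TT_Y$, means the degree of its first Chern class.

\subsection{Invariant bivectors}\label{biv-sec}

Write $\pa_i=\pa/\pa x_i$. The linear vector fields
$$\xi_{(l,c)}=\sum_i\zeta^{(i+l/2)c}x_{i+l}\pa_i, \qquad (l,c)\in\F_p^2\setminus 0,$$
form a basis of $\mathfrak{sl}(V)=H^0(Y,\TT_Y)$ (here $l/2$ is computed in $\F_p$). The group $G$ acts on them by distinct nontrivial characters. The normalizer of $G$ contains a copy of $\SL_2(\F_p)$, given by the Weil representation, which permutes the $\xi_\alpha$ through its action on $\F_p^2$. Its diagonal subgroup acts by the dilations $x_i\mapsto x_{ci}$.

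For a line $K\sub\F_p^2$, the $\xi_\alpha$ with $\alpha\in K\setminus 0$ span a Cartan subalgebra $\mathfrak t_K$, and $T_K$ is spanned by the corresponding bivectors $\xi_\alpha\we\xi_{-\alpha}$. In particular, the $T_K$ are pairwise disjoint. If $\alpha$ and $\beta$ are linearly independent then $[\xi_\alpha,\xi_\beta]$ is a nonzero multiple of $\xi_{\alpha+\beta}$. Hence every proper $G$-invariant subalgebra of $\mathfrak{sl}(V)$ lies in some $\mathfrak t_K$. The eigenvalues of $\xi_\alpha$ are the $p$th roots of unity, and all integer relations among them are multiples of $\sum\zeta^i=0$. So the flow of $\xi_\alpha$ is Zariski dense in a maximal torus of $\operatorname{PGL}(V)$.

Recall that polyvector fields on $Y$ are identified, compatibly with the Schouten bracket, with the $\C^*$-invariant divergence-free polyvector fields on $V$ (see \cite{B}). Since $\mathfrak{sl}(V)^G=0$, all elements of $W$ are divergence-free. Thus $W=H^0(Y,{\bigwedge}^2\TT_Y)^G$, and the Jacobi identities on $V$ and on $Y$ define the same scheme $\PP$.

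For an odd function $b:\F_p\to\C$, let $\Pi_b$ be the toric bracket $\{x_i,x_j\}=b(j-i)x_ix_j$. These brackets form one of the spaces $T_K$, which we denote by $T$. The space $W$ is spanned by the $\Pi_b$ and by the bivectors
$$\beta_{u,w}=\sum_i x_{i+u}x_{i+w}\,\pa_i\we\pa_{i+u+w}, \qquad u,\ w,\ u+w\ne0 .$$
The only relations are $\beta_{u,w}=\beta_{w,u}=-\beta_{-u,-w}$, so we consider such pairs $\{u,w\}$ up to order and common sign. Define an odd function $s$ on $\F_p$ by $s(0)=0$ and $s(a)=\frac12-\frac ap$ for $0<a<p$, and set
$$b_{u,w}(l)=s(l/u)+s(l/w).$$

\subsection{Formula for the Feigin-Odesskii bracket}\label{FO-sec}

Set $\mathbf e(z)=\exp(2\pi\sqrt{-1}z)$, $t=\mathbf e(\tau/p)$ and $\kappa=t^{p^2}$. Up to a common constant factor, the theta functions of \cite{O} are
$$\theta_a(z)=\mathbf e\Bigl(az+\frac a{2p}\Bigr)\,t^{a(a-p)/2}\,\vartheta(\mathbf e(pz)t^{pa}), \qquad
\vartheta(y)=(1-y)\prod_{m\ge1}(1-\kappa^my)(1-\kappa^m/y).$$
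They depend only on $a \bmod p$. The algebra $Q_{p,k}(C,\eta)$ is defined by the relations
\begin{equation}\label{FO-rel}
\sum_{l\in\F_p}\frac{\theta_{j-i+l(k-1)}(0)\,\theta_0(\eta)}{\theta_{kl}(\eta)\,\theta_{j-i-l}(-\eta)}\,x_{j-l}x_{i+l}=0
\end{equation}
(we have multiplied the usual relations by $\theta_0(\eta)$). For non-torsion $\eta$ it has the Hilbert series of $S(V^*)$, by \cite[Thm.\ 1.1]{CKS}.

For $i\ne j$, relation \eqref{FO-rel} reads $[x_i,x_j]=\eta f_{ij}+O(\eta^2)$, where
$$f_{ij}=\Bigl(\frac{\theta'_{j-i}(0)}{\theta_{j-i}(0)}+\frac{\theta'_{k(j-i)}(0)}{\theta_{k(j-i)}(0)}-2\pi\sqrt{-1}\,p\Bigr)x_ix_j
+\sum_{l\ne0,\,j-i}\frac{\theta_{j-i+l(k-1)}(0)\,\theta_0'(0)}{\theta_{kl}(0)\,\theta_{j-i-l}(0)}\,x_{j-l}x_{i+l}.$$
We expand the first coefficient using the product formula, and the others using Kronecker's identity
$$\prod_{m\ge1}(1-\kappa^m)^2\cdot\frac{\vartheta(yz)}{\vartheta(y)\vartheta(z)}=\Bigl(\sum_{l,m\ge0}-\sum_{l,m<0}\Bigr)y^lz^m\kappa^{lm}, \qquad |\kappa|<|y|,|z|<1.$$
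After dividing by $-2\pi\sqrt{-1}\,p$ we get the following formula for $q_{p,k}(\tau)$:
\begin{equation}\label{FO-br}
\{x_i,x_j\}=\sum_{l\in\F_p}E(kl,\,j-i-l)\,x_{i+l}x_{j-l},
\end{equation}
$$E(a,b)=s(a)\delta_{b,0}+s(b)\delta_{a,0}+\sum_{m\equiv a,\ m'\equiv b,\ mm'>0}\operatorname{sgn}(m)\,t^{mm'}.$$
For $k=p-1$ the bracket is zero, so from now on $1\le k\le p-2$. Setting $w=k^{-1}\in\F_p$, we see from \eqref{FO-br} that
\begin{equation}\label{cusp-eq}
q_{p,k}(\tau)=\Pi_{b_{1,w}}+t\,\beta_{1,w}+O(t^2).
\end{equation}
The constant term is nonzero, since $s(1)+s(k)\neq0$.

The modularity in the next lemma is known (cf.\ \cite{CKS-mod}). We include the argument in the form we need.

\begin{lem}\label{mod-lem}
The map $\tau\mapsto q_{p,k}(\tau)$ induces a morphism $X(p)\to\PP$. It is $\SL_2(\F_p)$-equivariant, up to an automorphism of this group. A point of $X(p)$ maps to a toric bracket if and only if it is a cusp.
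\end{lem}

\begin{proof}
The sums $\widehat E(a,c)=\sum_b\zeta^{bc}E(a,b)$ are Hecke's Eisenstein series of weight $1$, attached to the points $(a\tau+c)/p$ (see \cite{Hecke}). The weight $1$ action of $\SL_2(\Z)$ permutes them through the linear action on $(a,c)\in\F_p^2$. By Fourier inversion, \eqref{FO-br} becomes
$$q_{p,k}(\tau)=\frac1{2p}\sum_{(l,c)\ne0}\widehat E(kl,c)\,\xi_{(l,c)}\we\xi_{(-l,-c)}.$$
This gives the equivariance. The coefficient of $x_1^2$ in $\{x_0,x_2\}$ is a constant multiple of $\theta_{k+1}(0)\theta_0'(0)/\theta_k(0)\theta_1(0)$, which never vanishes. So $q_{p,k}(\tau)$ is nonzero and is not in $T$. By equivariance it is not in any $T_K$. By \eqref{cusp-eq} the map extends to the cusp $\infty$ and sends it to $T$. The other cusps are translates of this one.
\end{proof}

We denote by $M_k$ the image of this morphism.

\subsection{Divisibility by $p$}\label{div-sec}

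The degree of a $G$-equivariant sheaf on $Y$, or of a $G$-invariant divisor, is divisible by $p$. Indeed, the commutator of the two generators of $H$ acts on $\OO(d)$ by $\zeta^{\pm d}$.

Part (ii) of the next lemma is due to Cheltsov and Shramov \cite[Thm.\ 3.4]{CS}, and (i) is a version of their argument. The use of Todd denominators in (iv) is as in \cite{ELW}.

\begin{lem}\label{div-lem}
(i) Let $\mu:Z\to Y$ be a $G$-equivariant morphism of projective varieties, and let $\mathcal E$ be a virtual $G$-equivariant coherent sheaf on $Z$. If the polynomial $P(m)=\chi(\mathcal E\ot\mu^*\OO(m))$ has degree $\le p-2$, then $p$ divides $P(0)$.

\noindent
(ii) If $D\sub Y$ is a $G$-invariant effective divisor of degree $p$, then $(Y,D)$ is log canonical.

\noindent
(iii) An irreducible $G$-invariant hypersurface in $Y$ has no rationally connected resolution.

\noindent
(iv) There is no dominant $G$-equivariant rational map $Y\dashrightarrow B$ with $0<\dim B<p-1$ whose general fibers have rationally connected smooth projective models.
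\end{lem}

\begin{proof}
(i) For $0<m<p$, the center of $H$ acts by a nontrivial character on all the cohomology groups entering $P(m)$. Hence $p$ divides $P(m)$. Now use the identity $\sum_{m=0}^{p-1}(-1)^m\binom{p-1}{m}P(m)=0$.

\noindent
(ii) Otherwise the multiplier ideal $\mathcal J$ of $(1-\epsilon)D$ is nontrivial for small $\epsilon>0$. By Nadel vanishing, $\mathcal J$ has no cohomology. So $\chi(\OO_Y/\mathcal J)=1$, contrary to (i).

\noindent
(iii) Apply (i) to the structure sheaf of an equivariant resolution.

\noindent
(iv) We can assume that $B$ is smooth and projective, and that the map is a morphism $\varphi:Z\to B$ from a smooth equivariant model of $Y$. Set $b=\dim B$. Since $B$ is unirational, $\chi(\OO_B)=1$. The denominators of the $b$th Todd polynomial involve only primes $\le b+1<p$. So some Chern number $N=c_{i_1}\cdots c_{i_j}[B]$ is prime to $p$. Let $\mathcal E_B$ be the product of the K-theoretic Chern classes $\gamma^{i_1}(\TT_B-b),\ldots,\gamma^{i_j}(\TT_B-b)$. This is an equivariant class with Chern character $N[\mathrm{pt}]$. For $\mathcal E=\varphi^*\mathcal E_B$ we get $P(m)=N\chi(F,\mu^*\OO(m))$, where $F$ is a general fiber. Thus $\deg P\le p-2$ and $P(0)=N$, contrary to (i).
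\end{proof}

\subsection{Foliations on the projective space}

By a foliation we mean a saturated involutive subsheaf $\FF$ of the tangent sheaf, and we set $K_\FF=-c_1(\FF)$. It is {\it purely transcendental} if no algebraic curve through a very general point is tangent to it. We will use two known facts about foliations on a smooth projective variety $Z$.

\smallskip

\noindent
(F1) Every foliation $\FF$ is the preimage of a purely transcendental foliation $\FF_B$ (possibly zero) under a dominant rational map $\varphi:Z\dashrightarrow B$ with irreducible general fibers. The subfoliation $\cA=\ker d\varphi$ is uniquely determined by $\FF$ and is called its {\it algebraic part} (see \cite[Sec.\ 2]{LPT}).

\smallskip

\noindent
(F2) If $K_\FF$ is not pseudoeffective, then $\FF$ contains a nonzero foliation whose general leaves are algebraic and rationally connected. If a finite group preserves $\FF$, this subfoliation can be chosen invariant.

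\smallskip

To get (F2), choose a movable class $\gamma$ with $K_\FF\cdot\gamma<0$ (see \cite{BDPP}) and average it over the group. The maximal destabilizing subsheaf of $\FF$ with respect to $\gamma$ is invariant and has positive slope, so it is involutive. Now apply the theorem of Campana and P\u aun \cite[Thm.\ 1.1]{CP}.

The next two statements do not involve the group $G$. The first one is in the spirit of \cite{AD}.

\begin{lem}\label{alg-lem}
Let $\FF\ne\TT_Y$ be a foliation on $Y$ with $\deg\FF\ge0$, whose algebraic part $\cA$ is nonzero. Then on every sufficiently high smooth birational model $\mu:\wt Y\to Y$, the canonical class of the induced foliation $\wt\cA$ is not pseudoeffective.
\end{lem}

\begin{proof}
First we check that $\deg\cA\ge0$. By flattening, we can choose $B$ in (F1) smooth, projective, and such that no divisor of $Y$ is mapped to a subset of codimension $\ge2$. Then $\varphi$ maps a general line $\ell$ to the regular locus of $\FF_B$, and $(\FF/\cA)|_\ell\to\varphi^*\FF_B|_\ell$ is generically an isomorphism. By (F2), $K_{\FF_B}$ is pseudoeffective. Hence $\deg(\FF/\cA)\le-K_{\FF_B}\cdot\varphi_*\ell\le0$, as required.

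Let $\rho:Y'\to B'$ be the normalization of the family of closures of leaves of $\cA$, taken over the closure of their locus in the Chow variety. The morphism $\nu:Y'\to Y$ is birational, and it is finite on the fibers of $\rho$. Its exceptional locus is a divisor, since $Y$ is smooth. Some component $E$ of this divisor dominates $B'$. Indeed, otherwise the image of a general fiber would be disjoint from the hypersurface $\nu(\rho^{-1}\Theta)$, for a general ample divisor $\Theta\sub B'$.

Let $e\in E$ be a general point, $F$ the fiber of $\rho$ through $e$, and $a=\dim F$. Choose generators $w$ of $\det\cA$ near $\nu(e)$ and $w'$ of $\det\TT_{Y'/B'}$ near $e$. As rational polyvector fields they satisfy $w=\phi w'$ for some function $\phi$. We claim that $\ord_E\phi>0$.

Pick functions $g_2,\ldots,g_a$ near $\nu(e)$ that restrict to coordinates on $E\cap F$ at $e$. Contracting $w$ and $w'$ with $dg_2\we\ldots\we dg_a$, we get vector fields $v$ on $Y$ and $v'$ on $Y'$. Here $v=\phi v'$, and $v'$ is transversal to $E$. The integral curves of $v'$ through the points of $E\cap\nu^{-1}(\nu(e))$ give infinitely many curve germs at $\nu(e)$ tangent to $v$. So $v$ vanishes at $\nu(e)$, that is, it preserves the maximal ideal $\mm$ of this point. Let $\Gamma$ be the integral curve of $v'$ through $e$, and choose $g\in\mm$ with the smallest order of vanishing on $\Gamma$. If $\ord_E\phi\le0$, then $v(g)\in\mm$ has a smaller order. This proves the claim.

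Thus, on any smooth model $\wt Y$ dominating $Y'$ we have $K_{\wt\cA}=\mu^*K_\cA+\sum a_iE_i$, where the $E_i$ are exceptional and some $a_i$ is negative. Suppose this class contains a closed positive current. Its push-forward to $Y$ has degree $-\deg\cA\le0$, so it is zero. Then $K_\cA=0$, and the current is an effective combination of the $E_i$. This is impossible, since the classes of the $E_i$ are linearly independent.
\end{proof}

The proof of the next statement uses deformations of lines along the leaves, a device we take from \cite{LPT}.

\begin{prop}\label{triv-prop}
Let $\FF$ be a purely transcendental foliation on $Y$ such that $\FF\simeq\FF^\vee$. Then $\FF$ is a trivial vector bundle.
\end{prop}

\begin{proof}
Let $d$ be the rank of $\FF$. Choose a countable union $Z$ of proper subvarieties that contains the singular set of $\FF$ and all algebraic curves tangent to $\FF$. Call a line {\it good} if it is not contained in $Z$. Since $\FF$ is reflexive, it is locally free on an open set $Y_0$ whose complement has codimension $\ge3$.

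It is enough to prove that $\FF$ is trivial on every good line in $Y_0$. Indeed, take $x\notin Z$ and view the blow-up of $Y$ at $x$ as a $\P^1$-bundle over $\P^{p-2}$. Outside a subset of codimension $\ge 2$ in the base, the pull-back of $\FF$ is then trivial on the fibers, so it comes from the base. It is also trivial on the exceptional section. Hence $\FF$ is trivial outside codimension $2$, and so it is trivial.

Let $f:\P^1\to Y_0$ be a good line. The bundle $f^*\FF$ is a subsheaf of $f^*\TT_Y=\OO(2)\oplus\OO(1)^{p-2}$. The line is not tangent to $\FF$, so all summands of $f^*\FF$ have degree $\le1$. By self-duality they have degree $\ge-1$, so $H^1(f^*\FF)=0$.

Let $\MM$ be the smooth variety of linear embeddings $g:\P^1\to Y_0$ that meet the regular locus of $\FF$ and satisfy $H^1(g^*\FF)=0$. Write $\ev_z(g)=g(z)$. The subspaces $H^0(g^*\FF)\sub H^0(g^*\TT_Y)$ form a subbundle of rank $d$ in $\TT_\MM$. It is involutive, because on the dense set of lines avoiding the singularities of $\FF$ it equals $\bigcap_z(d\ev_z)^{-1}\FF$. Let $L$ be a small ball around $f$ in its leaf.

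Fix $z_0$ such that $f(z_0)$ is a regular point of $\FF$, and let $\Phi$ be a submersion defining $\FF$ near this point. For a small disc $\De$ around $z_0$ we have $\Phi(g(z))=\Phi(f(z))$ for all $g\in L$ and $z\in\De$.

\smallskip

\noindent
{\it Claim. If $g_0,g_1\in L$, $g_0(z_0)=g_1(z_0)$, and $g_1$ is good, then $g_0=g_1$.}

\smallskip

On the $(d+1)$-dimensional manifold $\De\times L$, the condition $g(z)=g_0(z)$ amounts to $d$ equations. So it holds along an irreducible curve germ $\Gamma$ through $(z_0,g_1)$. Consider the set of all $(z,g)\in\P^1\times\MM$ such that $g(z)=g_0(z)$ is a regular point of $\FF$ and the germs of $g$ and $g_0$ at $z$ induce the same map to the local space of leaves. This set contains $\Gamma$. It is Zariski locally closed, because the infinitesimal neighborhoods of the diagonal in the relation $\Phi(y)=\Phi(y')$ are algebraic subschemes (see \cite{BM}). Let $\Gamma'$ be the Zariski closure of $\Gamma$ in this set; it is irreducible.

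For $(z,g)\in\Gamma'$ close to $(z_0,g_1)$, analytic continuation gives $\Phi\circ g=\Phi\circ g_0$ on $\De$. Hence for every $z'\in\De$, the image of $\Gamma'$ under $(z,g)\mapsto g(z')$ is tangent to $\FF$. This image contains $g_1(z')$, which lies outside $Z$ for all but countably many $z'$. For such $z'$ the image has to be a point. It follows that $g=g_1$ along $\Gamma$. So $z$ is not constant on $\Gamma$, and $g_1(z)=g_0(z)$ for infinitely many $z$. The claim follows.

Now $\ev_{z_0}$ maps $L$ to a $d$-dimensional leaf of $\FF$, and by the claim its fiber through $f$ is a single point. So near $f$ it is a finite branched covering. Good lines are dense in $L$, since $f$ is good. Thus the claim also shows that this covering has degree $1$, so it is a local isomorphism. Therefore no nonzero section of $f^*\FF$ vanishes at $z_0$. As $f^*\FF$ has degree $0$, it is trivial.
\end{proof}

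\subsection{Log symplectic structures without double residues}\label{log-sec}

Let $\si$ be a Poisson bracket on $Y$ such that $\si^r\ne0$ and the divisor $D$ of $\si^r$ is reduced. Set $U=Y\setminus D$ and $\Om=\si^{-1}$. The form $\Om$ is closed and has a simple pole along $D$. So away from the singularities of $D$ it is a nondegenerate logarithmic form.

Assume that $(Y,D)$ is log canonical. Fix a projective log resolution $\mu:\wt Y\to Y$ which is an isomorphism over $U$, and let $\wt D=\sum E_i$ be the reduced preimage of $D$. By the extension theorem \cite[Thm.\ 1.5]{GKKP}, every form on $U$ with a logarithmic pole at the generic points of $D$ extends to a logarithmic form on $(\wt Y,\wt D)$. In particular, $\Om$ has locally constant {\it double residues} along the intersections $E_i\cap E_j$. They represent the class of $\Om$ in $\operatorname{gr}^W_4H^2(U)$ (see \cite{D}). In the rest of this subsection we assume that they all vanish.

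\begin{lem}\label{Ham-lem}
Let $x\in D$. There exist a component $E$ of $\wt D$ with $x\in\mu(E)$ and a holomorphic function $h$ near $x$ whose Hamiltonian vector field $v$ has the following properties. It vanishes on $\mu(E)$, and its eigenvalues on $\mm_x/\mm_x^2$ are nonnegative integers, not all zero.
\end{lem}

\begin{proof}
We replace $Y$ by an affine neighborhood of $x$, so small that $x\in\mu(E_i)$ for all the remaining $E_i$.

\noindent
{\it Step 1. There is a component $E$ of log discrepancy $0$ such that $\OO_Y\to\mu_*\OO_E$ is surjective and $R^1\mu_*\OO_E=0$.}

This is the usual tie-breaking argument. Write $\mu^*D=\sum m_iE_i$, and let $a_i\ge0$ be the log discrepancy of $E_i$ for $(Y,D)$. Choose general positive rational numbers $c_i$ such that $-\sum c_iE_i$ is ample. There is a $\Q$-divisor $D_1$ on $Y$ with $\mu^*D_1=\sum c_iE_i+A$, where $A$ is a positive multiple of a smooth divisor transversal to $\wt D$. The minimum $c$ of $m_i/c_i$ over the indices with $a_i=0$ is attained at a single component $E$. The log discrepancy of $E_i$ for $D_2=(1-\epsilon)D+\epsilon cD_1$ is $a_i+\epsilon(m_i-cc_i)$. So for small $\epsilon>0$ the pair $(Y,D_2)$ is log canonical, and $E$ is the only divisor over $Y$ with log discrepancy $0$.

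By \cite[Cor.\ 1.4.3]{BCHM}, applied to $(1-\delta)D_2$ for small $\delta>0$, there is a $\Q$-factorial model $\nu:Y'\to Y$ extracting only $E$. (If $E$ is not exceptional, take $Y'=Y$.) Let $E'\sub Y'$ be the corresponding divisor, and write $K_{Y'}+E'+D_2'=\nu^*(K_Y+D_2)$. The pair $(Y',E'+D_2')$ is purely log terminal, so $E'$ is normal and has rational singularities (see \cite[Ch.\ 5]{KM}). The divisor $-E'-K_{Y'}-D_2'$ is $\nu$-trivial, so Kawamata-Viehweg vanishing gives $R^j\nu_*\OO(-E')=0$ for $j>0$. We also have $R\nu_*\OO_{Y'}=\OO_Y$. This proves both assertions for $E'$. They pass to $E$, which is smooth and birational to $E'$ over $Y$.

\noindent
{\it Step 2. Construction of $h$.}

By Step 1 and the exponential sequence, the fiber $E_x$ of $E$ over $x$ is connected and $H^1(E_x,\C)=0$. The residue $\theta$ of $\Om$ along $E$ is a closed holomorphic $1$-form, since the double residues vanish. Hence near $E_x$ we have $\theta=d(\mu^*h)|_E$, for a holomorphic function $h$ near $x$. Define $v$ by $i_v\Om=dh$.

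Let $y$ be a local equation of $E$ at a general point near $E_x$. Since $E$ has log discrepancy $0$, the form $\Om$ is a nondegenerate logarithmic form there. Furthermore, $i_{y\pa_y}\Om\equiv dh$ modulo $y\,\Om^1(\log E)$. Therefore $v\equiv y\pa_y$ modulo $y\,\TT(-\log E)$. It follows that for any holomorphic germ $g$ at $x$,
\begin{equation}\label{ord-eq}
\ord_E(g)\ge m \ \Longrightarrow\ \ord_E(v(g)-mg)>m.
\end{equation}
Here $\ord_E$ makes sense for germs because $E_x$ is connected.

Taking $m=0$, we see that $v$ vanishes on $\mu(E)$. Let $N$ be the log discrepancy of $E$ for $(Y,0)$. A germ $g\notin\mm_x^2$ has $\ord_E(g)\le N$, since a smooth divisor is log canonical. So by \eqref{ord-eq} the operator $v(v-1)\cdots(v-N)$ is zero on $\mm_x/\mm_x^2$, and the eigenvalues are nonnegative integers. Finally, let $f$ be a local equation of $D$. Since $v$ preserves $\Om^r$, its divergence with respect to the volume form $f\Om^r$ is $v(f)/f$. By \eqref{ord-eq}, the value of this function at $x$ is $\ord_E(f)>0$. This value is the sum of the eigenvalues.
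\end{proof}

For the brackets $q_{2r+1,1}(C)$ the next result was proved by Pym and Schedler \cite{PS}.

\begin{prop}\label{coh-prop}
Under the above assumptions, the restriction map
$$H^0(Y,{\bigwedge}^\bullet\TT_Y)\to H^0(U,{\bigwedge}^\bullet\TT_U)$$
on algebraic polyvector fields is a quasi-isomorphism for the differential $d_\si=[\si,\cdot]$. Both complexes compute $H^*(U,\C)$.
\end{prop}

\begin{proof}
The second complex is isomorphic to the de Rham complex of the affine variety $U$. The sheaves ${\bigwedge}^j\TT_Y$ have no higher cohomology. So we need to show that the hypercohomology of $({\bigwedge}^\bullet\TT_Y,d_\si)$ with supports in $D$ vanishes, in the Zariski topology. Stratify $D$ by smooth subvarieties in such a way that each $\mu(E_i)$ is a union of strata. It suffices to check that for each stratum $S$, of codimension $c$ in $Y$, the complex of local cohomology sheaves $\mathcal H^c_S({\bigwedge}^\bullet\TT_Y)$ is exact at every closed point $x\in S$.

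Take $h$ and $v$ from Lemma \ref{Ham-lem}. Then $v|_S=0$, so $dh$ is an analytic section of the kernel of $\si:\Om^1_Y\to\TT_Y|_S$. Choose an algebraic section $\alpha$ of this kernel near $x$, with $\alpha\equiv dh$ modulo $\mm_x^2$. The operator $L_\alpha=d_\si i_\alpha+i_\alpha d_\si$ is homotopic to zero. Up to sign, it is the sum of the Lie derivative along $\si(\alpha)$ and of an $\OO$-linear term which is linear in $d\alpha$. The latter term vanishes at $x$.

The sheaf $\mathcal H^c_S({\bigwedge}^j\TT_Y)$ has an exhaustive increasing filtration, by annihilators of powers of the ideal of $S$, with quotients
$${\bigwedge}^j\TT_Y|_S\ot \operatorname{Sym}^mN_S\ot\det N_S, \qquad m\ge0,$$
where $N_S$ is the normal bundle. Since $\si(\alpha)$ vanishes on $S$, the operator $L_\alpha$ preserves this filtration and is $\OO_S$-linear on the quotients. On their fibers at $x$ it acts, up to sign, as the linearization of $v$.

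The eigenvalues of $v$ on $T_xY$ are $\le0$ and have a negative sum. Also, $v$ acts by zero on $T_xS$. Hence the eigenvalues on the first two factors above are $\le0$, and the eigenvalue on $\det N_S$ is negative. So $L_\alpha$ is invertible on the stalk of our complex at $x$, and this stalk is exact.
\end{proof}

\section{Proofs}

\subsection{Degenerate brackets}

\begin{prop}\label{deg-prop}
Let $\si\in W$ be a nonzero Poisson bracket whose generic rank on $Y$ is less than $p-1$. Then $\si$ is toric, and every irreducible hypersurface to which $\si$ is tangent is a hyperplane.
\end{prop}

\begin{proof}
Let $2m$ be the generic rank, and let $\FF$ be the saturation of the image of $\si:\Om^1_Y\to\TT_Y$. It is a $G$-invariant foliation. Since $\si^m$ is a section of $\det\FF$, we have $\deg\FF\ge0$. By semistability of $\TT_Y$, we have $\deg\FF\le 2mp/(p-1)<p$. The degree is divisible by $p$, so it is $0$. Thus $\si^m$ trivializes $\det\FF$. So $\si:\FF^\vee\to\FF$ is an isomorphism in codimension $1$, and hence everywhere.

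Suppose the algebraic part $\cA$ of $\FF$ is nonzero. It is $G$-invariant. Applying Lemma \ref{alg-lem} on an equivariant model, and then (F2), we get a nonzero invariant subfoliation of $\cA$ with algebraic rationally connected leaves. This contradicts Lemma \ref{div-lem}(iv). So $\FF$ is purely transcendental.

By Proposition \ref{triv-prop}, $\FF=\mathfrak h\ot\OO_Y$, where $\mathfrak h\sub\mathfrak{sl}(V)$ is a proper invariant subalgebra. By Sec.\ \ref{biv-sec}, $\mathfrak h$ lies in some $\mathfrak t_K$, so $\si\in{\bigwedge}^2\mathfrak h$ is toric. If $\si$ is tangent to an irreducible hypersurface, then so is $\FF$, and hence so is some $\xi_\alpha\in\mathfrak h$. The hypersurface is then invariant under a maximal torus, so it is a hyperplane.
\end{proof}

\subsection{Non-toric brackets}

Let $\si\in W$ be a Poisson bracket which is not toric. By Proposition \ref{deg-prop}, $\si^r$ defines an invariant divisor $D$ of degree $p$. Since invariant divisors have degree divisible by $p$, the divisor $D$ is reduced and its components form one $G$-orbit. So either $D$ is irreducible, or it is the union of the $p$ coordinate hyperplanes for some $K$. In the latter case $\si$ would be a section of ${\bigwedge}^2\TT_Y(-\log D)={\bigwedge}^2\mathfrak t_K\ot\OO_Y$, so it would be toric. Thus $D$ is irreducible. By Lemma \ref{div-lem}(ii), the pair $(Y,D)$ is log canonical. We use the notation of Sec.\ \ref{log-sec}.

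\begin{lem}\label{Hodge-lem}
The form $\Om$ has no double residues, and the classes of $\Om$ and $\overline\Om$ form a basis of $H^2(U,\C)^G$. In particular, the periods of $\Om$ over $H_2(U,\Z)$ form a lattice $\La(\si)\sub\C$.
\end{lem}

\begin{proof}
We first show that $F^2H^2(U)^G$, the space of invariant logarithmic $2$-forms, is spanned by $\Om$. Suppose $\Om'$ is another such form, not proportional to $\Om$. It is closed. Since $K_Y+D$ is trivial, $(\Om'+c\Om)^r=P(c)\Om^r$ for a monic polynomial $P$ with constant coefficients. Adding a multiple of $\Om$ to $\Om'$, we can assume that $P(0)=0$.

For general $c$, the form $\Om'+c\Om$ is a nondegenerate logarithmic form outside the singular locus of $D$. So its inverse extends to an invariant Poisson bracket $\si_c$ on $Y$, tangent to $D$. As a rational function of $c$, it has a pole at $c=0$, because $\Om'$ is degenerate. The leading coefficient $\si'$ at this pole is a nonzero invariant Poisson bracket tangent to $D$. It satisfies $\Om'\circ\si'=0$, so it is everywhere degenerate. This contradicts Proposition \ref{deg-prop}, since $D$ is irreducible of degree $p$.

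Next, $W_2H^2(U,\Q)=0$, because $H^2(\wt Y,\Q)$ is spanned by divisor classes and $\operatorname{Pic}(U)$ is finite. So $H^2(U,\Q)^G$ is a mixed Hodge structure with weights $3$ and $4$, and with $\dim F^2=1$. It is therefore either $\Q(-2)$, or two-dimensional of type $(2,1)+(1,2)$. In the second case all our assertions follow.

Suppose it is $\Q(-2)$. Then $[\Om]$ is a multiple of a rational class. The class of the logarithmic form $\Om^r$ is nonzero and lies in $F^{2r}\cap\overline{F^{2r}}$, so its image in $\operatorname{gr}^W_{4r}H^{2r}(U)$ is nonzero. This means that $\Om^r$ has a nonzero $2r$-fold residue at some point of $\wt Y$. In the terminology of Koll\'ar and Xu \cite{KX}, the log Calabi-Yau pair $(Y,D)$ has maximal intersection.

Pass to a divisorial log terminal modification. The dual complex is equidimensional by \cite[Thm.\ 2(1)]{KX}. Hence the strict transform of $D$, with its different, is again a log Calabi-Yau pair with a zero-dimensional stratum. The underlying variety of such a pair is rationally connected, since every stratum dominates the base of its maximal rationally connected fibration (see \cite[Par.\ 18, Prop.\ 19]{KX}). This contradicts Lemma \ref{div-lem}(iii).
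\end{proof}

\begin{lem}\label{smooth-lem}
At every non-toric point, the scheme $\PP$ is smooth of dimension $1$.
\end{lem}

\begin{proof}
By Lemma \ref{Hodge-lem} we can apply Proposition \ref{coh-prop}. Taking $G$-invariants, we get a quasi-isomorphism of differential graded Lie algebras. There are no nonzero invariant vector fields on $Y$. So the space of invariant $2$-cocycles on $Y$ is identified with $H^2(U,\C)^G$, and $\si$ corresponds to $\pm[\Om]$. Thus the tangent space to $\PP$ at $\si$ is one-dimensional.

Represent the class $[\overline\Om]$ by a closed invariant algebraic $2$-form $\omega$ on $U$. Then $(\Om+\epsilon\omega)^{-1}$ is an invariant Poisson deformation of $\si|_U$ over $\C[[\epsilon]]$. Quasi-isomorphisms induce bijections on gauge classes of formal solutions of the Maurer-Cartan equation. So there is an invariant formal Poisson deformation of $\si$ on $Y$ whose first order term has class $\pm[\overline\Om]$. This is a formal arc in $\PP$ with a nonzero tangent vector.
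\end{proof}

\begin{lem}\label{complete-lem}
Every complete curve in $\PP$ contains a toric point.
\end{lem}

\begin{proof}
Suppose $B\to\PP$ is a nonconstant morphism from a smooth projective curve, avoiding the toric points. Let $\si_z$ be a local holomorphic lifting to $W$, and let $U_z$ be the open symplectic leaf of $\si_z$. Over a Zariski open set $B_0\sub B$, the $U_z$ form a locally trivial topological fibration. By Lemma \ref{Hodge-lem}, the kernel of the period map on $H_2(U_z,\Z)$ is the annihilator of $H^2(U_z,\Q)^G$, so it is locally constant. Hence the lattices $\La(\si_z)$ vary holomorphically over $B_0$.

The discriminant $g_2^3-27g_3^2$ of the lattice $\La(\si)$ is nonzero. It is homogeneous of degree $12$ in $\si$, since $\La(c\si)=c^{-1}\La(\si)$. So it defines a nowhere vanishing holomorphic section $\delta$ of the pull-back of $\OO(12)$ to $B_0$.

Let $z_0\in B\setminus B_0$. Choose two $2$-cycles in $U_{z_0}$ whose periods form a basis of $\La(\si_{z_0})$. These cycles lie in $U_z$ for all $z$ near $z_0$. Their periods span a lattice $\La'_z\sub\La(\si_z)$, which varies holomorphically on a full disc around $z_0$. The index of $\La'_z$ in $\La(\si_z)$ is constant on the punctured disc. So $\La(\si_z)$ stays in a compact set of lattices, and $\delta$ extends over $z_0$ without vanishing.

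Thus the pull-back of $\OO(12)$ to $B$ is trivial. But it has positive degree.
\end{proof}

\subsection{Toric brackets}

The computation below is a cyclically symmetric case of the analysis of smoothable edges in \cite{MPS} and \cite{M}. We give it directly, since we also need the scheme structure.

\begin{lem}\label{toric-lem}
(i) Different pairs $\pm\{u,w\}$ give different points $\Pi_{b_{u,w}}$ of $T$.

\noindent
(ii) Near every other point of $T$, the scheme $\PP$ coincides with $T$.

\noindent
(iii) Near $\Pi_{b_{u,w}}$, the scheme $\PP$ is the reduced union of $T$ and of a smooth curve which is not tangent to $T$. This curve is the germ of $M_k$, where $k=u/w$.
\end{lem}

\begin{proof}
(i) For every odd character $\psi$ of $\F_p^*$, the sum $\sum_l\psi(l)s(l)$ is a nonzero multiple of $L(1,\overline\psi)$, so it is nonzero. Hence the functions $l\mapsto s(l/u)$, for $u\in\F_p^*/\pm1$, form a basis of the space of odd functions. The assertion follows.

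\noindent
(ii) Put $(\nabla_ub)(l)=b(l+u)-b(l)$. For the monomial $m=x_ux_w\,\pa_0\we\pa_{u+w}$ we have
$$[\Pi_b,m]=\pm\sum_l(\nabla_u\nabla_wb)(-l)\,x_l\pa_l\we m.$$
The operator $[\Pi_b,\cdot]$ preserves the weights of the diagonal torus. The monomials appearing in the various $\beta_{u,w}$ have distinct nonzero weights. So the kernel of this operator on $W$ is spanned by the $\Pi_{b'}$ and by those $\beta_{u,w}$ for which $\nabla_u\nabla_wb$ is supported on $\{0,-u-w\}$.

Since $p$ is prime, $\nabla_u\nabla_w$ is invertible on functions with zero sum. So this support condition determines $b$ up to a scalar. It holds for $b_{u,w}$: using $\nabla_u s(l/u)=-\frac1p+\frac12(\delta_{l,0}+\delta_{l,-u})$, we get
$$(\nabla_u\nabla_wb_{u,w})(l)=\delta_{l,-u-w}-\delta_{l,0}.$$
Thus the kernel of the linear map $b\mapsto[\Pi_b,m]$ is spanned by $b_{u,w}$. At points other than the $\Pi_{b_{u,w}}$, the schemes $\PP$ and $T$ therefore have the same tangent space. This proves (ii).

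\noindent
(iii) Write the points of $\P(W)$ near $\Pi_{b_{u,w}}$ as
$$\si=\Pi_{b_{u,w}+y}+\epsilon\beta_{u,w}+z.$$
Here $y$ lies in a complement to $b_{u,w}$, and $z$ lies in the span of the other $\beta_{u',w'}$. By (i), the differential of $\si\mapsto[\si,\si]$ at the origin is injective in the $z$-directions and zero in the others. So some of the Jacobi equations can be solved in the form $z=z(y,\epsilon)$. We have $z(y,0)=0$, since $T\sub\PP$.

After this substitution, the component of $[\si,\si]$ having the same weight as $m$ equals $2\epsilon[\Pi_y,m]+O(\epsilon^2)$. The map $y\mapsto[\Pi_y,m]$ is injective. So the ideal of $\PP$ contains functions $\epsilon\,(y_j+O(\epsilon))$, one for each coordinate $y_j$ of $y$. These functions define the reduced union of $T$ and of a smooth curve with parameter $\epsilon$.

On the other hand, apply the dilation $x_i\mapsto x_{ui}$ to \eqref{cusp-eq}, with $k=u/w$. By Lemma \ref{mod-lem} we get an arc in $M_k$ through $\Pi_{b_{u,w}}$, with $\epsilon=t+O(t^2)$. Hence $\PP$ is equal to the whole union.
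\end{proof}

Since $\SL_2(\F_p)$ permutes the $T_K$ transitively and preserves each $M_k$, this describes $\PP$ near all of its toric points.

\subsection{Proof of Theorem A}

Consider an irreducible component of $\PP$ other than the $T_K$. By Lemma \ref{smooth-lem}, it is a curve. By Lemma \ref{complete-lem}, it passes through a toric point. By Lemma \ref{toric-lem}, it is then one of the $M_k$. By Lemma \ref{mod-lem}, the non-toric points of $M_k$ are exactly the points $q_{p,k}(\tau)$. This proves (i).

Lemmas \ref{smooth-lem} and \ref{toric-lem} also show that $\PP$ is reduced, and that at most one non-toric branch passes through any of its points, this branch being smooth. So the curves $M_k$ are smooth, and distinct ones are disjoint.

Let us find the cusps of $X(p)$ that map to $T$. By equivariance, they are the translates of $\infty$ by the stabilizer of $T$, which is a Borel subgroup of $\SL_2(\F_p)$. This subgroup contains the stabilizer of $\infty$, which has order $2p$. So there are $(p-1)/2$ such cusps, and they are obtained from $\infty$ by the dilations with $c\in\F_p^*/\pm1$. Their images are the points $\Pi_{b_{c,c/k}}$.

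These points are distinct by Lemma \ref{toric-lem}(i), since $k\ne-1$. By \eqref{cusp-eq}, the morphism $X(p)\to M_k$ is unramified at $\infty$, where $t$ is a local parameter. Hence this morphism has degree $1$, so it is an isomorphism. Finally, the set $M_k\cap T$ determines the pair $\{k,k^{-1}\}$, and it is determined by this pair. So $M_k=M_{k'}$ exactly when $k'=k^{\pm1}$, and there are $(p-1)/2$ curves in all. This proves (ii) and (iii).

\subsection{Proof of Theorem B}

The invariant subspaces $R$ near ${\bigwedge}^2V^*$ are parametrized by small $\si\in W$. Namely, $R$ is spanned by the tensors $x_i\ot x_j-x_j\ot x_i-\si_{ij}$, where $\si_{ij}\in S^2V^*$. Let $\QQ\sub W$ be the reduced subvariety where $\dim A(R)_3\ge\binom{p+2}3$.

At $\si=0$, the map
$$R\ot V^*\oplus V^*\ot R\to(V^*)^{\ot3}$$
has kernel ${\bigwedge}^3V^*$ and cokernel $S^3V^*$. Eliminating an invertible block, we see that $\QQ$ is locally the zero set of a function with values in $\operatorname{Hom}({\bigwedge}^3V^*,S^3V^*)$. As is well known, the Taylor series of this function starts with a nonzero multiple of $[\si,\si]$; this comes from the identity $\sum_{\rm cyc}[[x_i,x_j],x_l]=0$. Let $\wt\QQ$ be the blow-up of $\QQ$ at the origin. It follows that the exceptional divisor of $\wt\QQ$ is a closed subscheme of $\PP$.

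Next, we exhibit two kinds of smooth branches in $\wt\QQ$. First, small toric bivectors $\si$ give skew polynomial algebras. They form a branch transversal to the exceptional divisor along $T_K$.

Second, for small $\eta$ the relations \eqref{FO-rel} with $0\le i<j<p$ are linearly independent. For non-torsion $\eta$, the formula for the Hilbert series shows that they span all the relations and define a point $\si(\tau,\eta)\in\QQ$. By continuity the same holds for all small $\eta$. We have
$$\si(\tau,\eta)=-2\pi\sqrt{-1}\,p\,\eta\cdot q_{p,k}(\tau)+O(\eta^2).$$
The product formula for $\theta_a$ shows that the coefficients of \eqref{FO-rel} are holomorphic in $(t,\eta)$ near $(0,0)$. It also shows that at $t=0$ only the terms $x_ix_j$ and $x_jx_i$ remain. So this family extends over the cusp $\infty$, where it consists of skew polynomial algebras. Near the other cusps we use its translates by $\SL_2(\F_p)$, which consist of isomorphic algebras. By Theorem A(ii), we obtain in this way a smooth two-dimensional branch of $\wt\QQ$ through each point of $M_k$, transversal to the exceptional divisor along $M_k$.

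Fix a point of $\PP$, and let $\QQ'\sub\wt\QQ$ be the reduced union of the above branches through it. Let $y$ be a local equation of the exceptional divisor. We have inclusions of analytic germs
$$\QQ'\cap\{y=0\}\ \sub\ \wt\QQ\cap\{y=0\}\ \sub\ \PP.$$
By Theorem A(iii), the first germ has the same support as $\PP$, and $\PP$ is reduced. So all three germs coincide. Hence the ideal $I$ of $\QQ'$ in $\wt\QQ$ is contained in $(y)$. Since $y$ is not a zero divisor on $\QQ'$, we get $I=yI$, and so $I=0$ by Nakayama's lemma.

Thus our branches cover a neighborhood of the exceptional divisor in $\wt\QQ$. The blow-up map is proper, so their images cover a neighborhood of the origin in $\QQ$. This is the assertion of Theorem B.

\end{document}
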